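\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}

\title{Gilbreath's Conjecture for Random Sieves\\ and Rearranged Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper proves that Gilbreath's conjecture on iterated absolute
differences holds almost surely, from some row on, in the random sieve
model of the primes of Banks, Ford and Tao. The probability of an
obstruction at depth $n$ is at most $\exp(-n^c)$. Earlier results concern
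models where each gap receives new randomness, whereas this model has far
fewer random bits than gaps. The theorem applies to a general class of
random sieves. In the opposite direction, the primes are rearranged into a
set for which the conjecture fails infinitely often. This set has the same
number of occurrences of every fixed tuple as the primes, up to
$O(x^{0.525})$, and essentially the same largest gaps. The
Hardy--Littlewood asymptotics for fixed tuples, together with Cram\'er's
bound on gaps, are therefore not sufficient to derive Gilbreath's
conjecture.
\end{abstract}

\section{Introduction}

Write the primes in a row, write below them the absolute differences of
consecutive terms, and repeat. Proth and Gilbreath conjectured that every
new row begins with $1$. This has been checked for more than
$3\cdot 10^{11}$ rows \cite{Odlyzko}, but no proof is known. The usual
explanation is that prime gaps are small and sufficiently random. It raises
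two problems. The first is to decide whether the conjecture holds in an
accurate random model of the primes. The second is to decide whether it
follows from the statistical properties that the primes are conjectured to
have.

Let $\cA=\{2<q_1<q_2<\cdots\}$, where all $q_j$ are odd, and let $b_i$ be
the first term of its $i^{\rm th}$ row of absolute differences. We say that
$\cA$ is {\it eventually Gilbreath} if $b_i=1$ for all large $i$. This is
the appropriate property for a random model, whose first terms may be
atypical.

Chase \cite{Chase} proved a random analogue of the conjecture for
independent gaps of very slow growth. Chase, Hunter and Tao \cite{CHT}
allowed much larger independent gaps, and thus settled Cram\'er's model.
The result was recently extended to Granville's model, where integers
without small prime factors are selected independently \cite{Gran}.
However, Cram\'er's model predicts the wrong number of twin primes, and
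Granville's model only reproduces a truncated singular series. Banks, Ford
and Tao \cite{BFT} introduced a model which satisfies the Hardy--Littlewood
conjectures with a power saving error. It involves no independent selection
of integers. One random residue class $a_p$ is chosen modulo each prime
$p$, and an integer $n$ is kept if $n\not\equiv a_p \pmod p$ for all
$p\le z(n)$, where $z(n)=n^{e^{-\gamma}+o(1)}$ and
$e^{-\gamma}=0.561\ldots$

The proofs in \cite{CHT,Gran} use the fact that a gap remains uncertain
when the preceding ones are known. In the Banks--Ford--Tao model, about
$x/\log x$ gaps are determined by $O(x^{0.57})$ random bits. Almost all
gaps are therefore nearly determined by their predecessors. Moreover,
changing a single residue modifies the sequence in many places, and the
resulting change in a deep row is difficult to follow.

Section \ref{sieves} proves that Gilbreath's conjecture nevertheless holds
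eventually in this model, with probability $1$. We only follow the
{\it first} integer removed by each prime. If it is the smaller member of a
twin pair, then the current gap increases by $2$. A cascade of differences
and absolute values transmits this change to every depth without amplifying
or reducing it. This interrupts the long two-valued blocks which are
necessary for a failure. The deterministic properties of the cascade are
given in Section \ref{cascade}.

Concerning the second problem, Eppstein \cite{Eppstein} showed that small
gaps alone do not imply the conjecture. Chase, Hunter and Tao \cite{CHT}
identified the obstructions which remain under Cram\'er's bound, and
remarked that they seem hard to exclude even with the Hardy--Littlewood
conjecture. Section \ref{rearranged} proves that counts of fixed tuples
cannot exclude them. It constructs, unconditionally, a set which is not
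eventually Gilbreath, although it has the same tuple counts as the primes
with a power saving error, and nearly the same gaps. The construction
reorders clusters of primes so that the gaps become periodic modulo $4$
over long initial ranges. Neither theorem decides Gilbreath's conjecture
for the primes themselves, which remains open.

{\bf Notations:} The set of primes is $\cP$, the letter $p$ denotes a
prime, and $p^+$ is the next prime. Intervals are intervals of integers. A
{\it twin pair} of a set is a subset of the form $\{m,m+2\}$. We write
$X\ll Y$ or $Y \gg X$ if $X=O(Y)$. For a sequence $g=(g(j))_{j\ge1}$ we
denote
\[
Ug(j)=|g(j+1)-g(j)| ,
\]
and $U^i$ is the $i^{\rm th}$ iterate of $U$, with $U^0g=g$. If
$q_1<q_2<\cdots$ all have the same parity, their {\it half-gaps} are
$g(j)=(q_{j+1}-q_j)/2$. The coefficient $U^ig(j)$ depends upon
$q_j,\dots,q_{j+i+1}$, and we say that it {\it ends at} $q_{j+i+1}$.

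\section{Iterated Absolute Differences}
\label{cascade}

Section \ref{blocks} reviews why a failure of Gilbreath's conjecture
requires a long block with two values, and why such a block is sensitive to
its last gap. Section \ref{parities} gives a sufficient condition for a
failure, which leaves the size of most gaps free.

\subsection{Two-Valued Blocks}
\label{blocks}

The conjecture is first expressed with the half-gaps $g$ of the odd
elements of $\cA=\{2<q_1<q_2<\cdots\}$.

\begin{proposition}
\label{leading}
If $U^ig(1)\in\{0,1\}$ for all large $i$, and $U^ig(1)=1$ for infinitely
many $i$, then $\cA$ is eventually Gilbreath. If $U^ig(1)\ge2$ for
infinitely many $i$ then it is not.
\end{proposition}

{\it Proof:} We have $b_1=q_1-2$ and $b_{i+2}=|b_{i+1}-2\,U^ig(1)|$ for
$i\ge0$, so all $b_i$ are odd. When $U^ig(1)=0$ the value is unchanged.
When $U^ig(1)=1$ it decreases by $2$, unless it is equal to $1$, in which
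case it remains $1$. This proves the first statement. If $U^ig(1)\ge2$ then
$b_{i+1}$ and $b_{i+2}$ cannot both be $1$. $\Box$

The next two propositions are forms of arguments from \cite{Chase,CHT}.
Their proofs are included for completeness.

\begin{proposition}
\label{tower}
Let $g(1),\dots,g(n)$ be integers between $0$ and $G$. If
$U^{n-1}g(1)\ge2$ then there exist integers $0\le i<n$ and $2\le d\le G$
such that $U^ig(j)\in\{0,d\}$ for at least $n/G$ consecutive indices
$j\in[1,n-i]$.
\end{proposition}

{\it Proof:} All coefficients are between $0$ and $G$. Consider a
coefficient $U^ig(j)=d\ge2$. The triangle of height $\ell\le i+1$ above it
consists of the $U^{i-l}g(j')$ for $0\le l<\ell$ and $j\le j'\le j+l$.
Choose the largest $\ell$ for which this triangle has all its values in
$\{0,d\}$. Its top row has $\ell$ consecutive coefficients, which are not
all zero.

If $\ell\le i$, consider the values $U^{i-\ell}g(j')$ for
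$j\le j'\le j+\ell$. They are congruent modulo $d$ and are not all equal,
so their maximum $d'$ is at least $d$. If $d'=d$ then they all belong to
$\{0,d\}$, which contradicts the choice of $\ell$. Hence $d'>d$, and we
repeat the construction from a coefficient of this row which is equal to
$d'$.

Beginning from $U^{n-1}g(1)$, we reach the row $g$ with at most $G$
triangles, whose heights have a sum equal to $n$. One of them has a height
at least $n/G$. $\Box$

\begin{proposition}
\label{fold}
Fix integers $g(j),\dots,g(j+i-1)$, and let $\Phi(v)$ be the value of
$U^ig(j)$ when $g(j+i)=v$. Then $|\Phi(v+1)-\Phi(v)|=1$ for all $v\in\Z$.
In particular, if $d\ge2$ then $\Phi(v)$ and $\Phi(v+1)$ are not both in
$\{0,d\}$.
\end{proposition}

{\it Proof:} For $0\le l<i$,
\[
U^{l+1}g(j+i-l-1)=\bigl|U^lg(j+i-l)-c_l\bigr| ,
\]
where the integer $c_l=U^lg(j+i-l-1)$ does not depend upon $v$. So $\Phi$
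is a composition of maps $y\mapsto|y-c_l|$. Each of them transforms two
consecutive integers into two consecutive integers. $\Box$

\subsection{Periodic Parities}
\label{parities}

The operator $U$ is linear modulo $2$:
\begin{equation}
\label{mod2}
U^ig(j)\equiv\sum_{l=0}^i\binom il\,g(j+l) \pmod 2 .
\end{equation}
If the parities of $g$ have a period which is a power of $2$, it results
that a whole row is even. The following proposition forces this row to be
non-zero with two blocks, which may be very short compared to $n$.

\begin{proposition}
\label{periodic}
Let $T\ge2$ be a power of $2$. Suppose that the parities of the integers
$g(1),\dots,g(n)$ have period $T$, and that $g(1)+\cdots+g(T)$ is odd. If
$T$ consecutive terms belong to $\{1,2\}$ and $T$ other consecutive terms
belong to $\{3,6\}$, then $U^ig(1)\ge2$ for some $T\le i<n$.
\end{proposition}

{\it Proof:} All $\binom{T-1}{l}$ are odd, so (\ref{mod2}) shows that
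$U^{T-1}g(j)$ is odd for $1\le j\le n-T+1$. The coefficient of this row
computed from the first block is in $\{0,1\}$, and is hence equal to $1$.
The one computed from the second block is in $\{0,3\}$, and is hence equal
to $3$. The next row $(U^Tg(j))_{j\le n-T}$ is therefore even and is not
identically zero. Let $j_0$ be the position of its first non-zero
coefficient. Since it is only preceded by zeros,
\[
U^{T+j_0-1}g(1)=U^Tg(j_0)\ge2 .\quad\Box
\]

\section{Random Sieves}
\label{sieves}

Section \ref{schedules} defines a class of random sieves which includes the
Banks--Ford--Tao model. Section \ref{first} computes the effect of one
prime on a two-valued block, and Section \ref{almostsure} derives the
almost sure result.

\subsection{Sieving Schedules}
\label{schedules}

A sieve is specified by the integer $t_p$ at which each prime begins to
act.

\begin{definition}
A schedule is a non-decreasing sequence of positive integers
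$(t_p)_{p\in\cP}$. It is admissible if there exists $0<\delta\le1/2$ such
that for all large $p$
\begin{equation}
\label{admissible}
t_p^{\delta}\le p\le t_p^{1-\delta}
\quad\mbox{and}\quad
t_{p^+}-t_p\le t_p^{1-\delta}.
\end{equation}
Fix $a_2\in\{0,1\}$, and for $p\ge3$ let the $a_p$ be independent and
uniformly distributed modulo $p$. The random sieve associated with the
schedule is
\[
\cR=\{n\ge t_2~:~n\not\equiv a_p \!\!\pmod p
\ \mbox{ for all $p$ such that } t_p\le n\}.
\]
\end{definition}

All elements of $\cR$ have the same parity. Results are proved for both
values of $a_2$, and thus also apply when $a_2$ is random.

Let $\Theta_p=\prod_{p'\le p}(1-1/p')$. In \cite{BFT}, the cutoff $z(n)$ is
the largest prime $p$ such that $\Theta_p^{-1}\le\log n$. The
Banks--Ford--Tao model is thus the random sieve with
\begin{equation}
\label{BFTschedule}
t_p=\lceil\exp(\Theta_p^{-1})\rceil .
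\end{equation}
Mertens' theorem $\Theta_p^{-1}\sim e^\gamma\log p$ gives
$p=t_p^{\,e^{-\gamma}+o(1)}$. Since
\[
\Theta_{p^+}^{-1}-\Theta_p^{-1}=\frac{\Theta_p^{-1}}{p^+-1}
\le\frac{\log t_p}{p},
\]
we also get $t_{p^+}-t_p\le t_p^{\,1-e^{-\gamma}+o(1)}$. This schedule is
therefore admissible with $\delta=2/5$.

Another example is the schedule of Eratosthenes $t_p=p^2$. It is admissible
with $\delta=1/5$, because $p^+-p\ll p^{0.525}$ \cite{BHP}. For this
schedule, the particular choice $a_p=0$ for all $p$ gives the primes larger
than $3$.

To allow arbitrary initial terms, we fix an integer $x_0$ and a set
$F\subset[1,x_0]$ of integers which are not congruent to $a_2$ modulo $2$.
We write
\[
\cQ=F\cup\{n\in\cR~:~n>x_0\}=\{q_1<q_2<\cdots\},
\]
and $g$ is the sequence of half-gaps of $\cQ$.

\subsection{First Integer Removed by a Prime}
\label{first}

For $i\ge0$, $d\ge2$ and a finite interval $J$, we denote by $B(i,d,J)$ the
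event
\[
\forall q_m\in\cQ\cap J~,\quad m\ge i+2
\ \mbox{ and }\ U^ig(m-i-1)\in\{0,d\}.
\]
It says that at each element of $\cQ\cap J$ there ends a coefficient of
$U^ig$, which is equal to $0$ or $d$. This event only depends upon the
elements of $\cQ$ up to $\max J$, and it implies $B(i,d,J')$ if
$J'\subset J$.

The {\it window} of an odd prime $p$ is $I_p=[t_p,t_p+p-1]$. Let $\cQ^p$ be
the set defined as $\cQ$, but without the condition modulo $p$. It contains
$\cQ$ and does not depend upon $a_p$. We denote by $\tau_p$ the number of
twin pairs of $\cQ^p\cap I_p$. The following bound is uniform in the depth
$i$.

\begin{proposition}
\label{window}
If $p$ is odd and $t_p>x_0$ then for all $i\ge0$ and $d\ge2$
\begin{equation}
\label{windowbound}
\Prob\Bigl(B(i,d,I_p)~\Big|~(a_{p'})_{p'\ne p}\Bigr)
\le1-\frac{\tau_p-1}{p}.
\end{equation}
\end{proposition}

{\it Proof:} Fix all residues other than $a_p$. Let $h$ be the unique
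element of $I_p$ which is congruent to $a_p$. It is uniformly distributed
in $I_p$, and $\cQ$ coincides with $\cQ^p\setminus\{h\}$ up to the end of
$I_p$. There are $\tau_p$ values of $h$ which are the smaller member of a
twin pair of $\cQ^p\cap I_p$. We prove that $B(i,d,I_p)$ holds for at most
one of them.

Suppose that it holds for two such values $m<m'$. If $h=m'$ then $m$
belongs to $\cQ$, and its predecessors are the elements of $\cQ^p$ smaller
than $m$. If $h=m$ then $m+2$ belongs to $\cQ$. It has exactly the same
predecessors, because $m$ is removed and $m+1$ has the wrong parity.
Consider the coefficient of $U^ig$ which ends at $m$ in the first case, and
the one which ends at $m+2$ in the second case. They are computed from the
same half-gaps, except for the last one, which is increased by $1$. By
Proposition \ref{fold}, they cannot both be in $\{0,d\}$. This
contradiction proves (\ref{windowbound}). $\Box$

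The comparison of two adjacent positions for the next element is also the
basic step in \cite{CHT,Gran}. Here the positions of both $m$ and $m+2$ are
fixed by the other primes, and a single residue is used for a whole window.

\subsection{Almost Sure Gilbreath Property}
\label{almostsure}

A long two-valued block contains many disjoint windows. The next theorem
shows that their effects multiply, which compensates for the number of
possible blocks.

\begin{theorem}
\label{main}
For any admissible schedule and any $a_2$, $x_0$ and $F$, the set $\cQ$ is
almost surely infinite, and there exists $c>0$ such that for all large $n$
\begin{equation}
\label{rate}
\Prob\bigl(U^{n-1}g(1)\ge2\bigr)\le\exp(-n^c).
\end{equation}
Almost surely, $U^ig(1)\in\{0,1\}$ for all large $i$, and $U^ig(1)=1$ for
infinitely many $i$.
\end{theorem}

{\it Proof:} The size of the gaps and the number of twin pairs are both
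controlled by the following lemma, which is proved in Appendix
\ref{prooftwins}.

\begin{lemma}
\label{twins}
For any $0<\epsilon<1$ there exists $c_0>0$ such that for all large
integers $x$, with probability at least $1-\exp(-x^{c_0})$, the set
$\cR\cap[x,x+\lfloor x^\epsilon\rfloor)$ has at least
$c_0\,x^\epsilon/\log^2x$ twin pairs.
\end{lemma}

With the Borel--Cantelli lemma, it implies that $\cQ$ is almost surely
infinite. We set
\[
\epsilon=\delta/4~,\quad X=\lfloor n\log^3n\rfloor~,\quad
L=\lfloor n^{1-\delta/2}/2\rfloor ,
\]
and we suppose in all the following that $n$ is large. Let $E_n$ be the
event that the lower bound of Lemma \ref{twins} holds for all integers
$x\ge n^\epsilon$. Summing over $x$ gives
\begin{equation}
\label{good}
\Prob(E_n)\ge1-\exp(-n^{\epsilon c_0/2}).
\end{equation}

We first derive three consequences of $E_n$. If $u\ge n^\epsilon$ and
$4u^\epsilon\le v\le u$, then successive intervals
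$[x,x+\lfloor x^\epsilon\rfloor)$ fill $[u,u+v)$, up to a remainder of
length at most $(2u)^\epsilon\le v/2$. Hence
\begin{equation}
\label{manytwins}
\cR\cap[u,u+v)\ \mbox{ has at least }\ \frac{c_0\,v}{2\log^2(2u)}
\ \mbox{ twin pairs.}
\end{equation}
Applying this to $u=v=\lfloor X/2\rfloor$ proves that $q_{n+1}\le X$.
Finally, if $j\le n$ and $x=\max(q_j+1,\lceil n^\epsilon\rceil)$ then
$q_{j+1}<x+x^\epsilon$, so
\begin{equation}
\label{smallgaps}
g(j)\le\lceil n^\epsilon\rceil+(X+1)^\epsilon\le n^{\delta/2}.
\end{equation}

Let $B_n$ be the union of the events $B(i,d,[u,u+L])$ over all integers
\begin{equation}
\label{triples}
0\le i<n~,\quad2\le d\le n~,\quad L\le u\le X-L .
\end{equation}
Suppose that $E_n$ holds and that $U^{n-1}g(1)\ge2$. Proposition
\ref{tower} with (\ref{smallgaps}) gives $\ell\ge n^{1-\delta/2}$
consecutive coefficients of a row $U^ig$ which are in $\{0,d\}$. They end
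at consecutive elements $q_m,\dots,q_{m+\ell-1}\le X$. Since
$q_{m+\ell-1}-q_m\ge2\ell-2\ge2L$, the event $B(i,d,[u,u+L])$ holds for
$u=q_m+L$. It results that
\begin{equation}
\label{inclusion}
E_n\cap\{U^{n-1}g(1)\ge2\}\subset E_n\cap B_n .
\end{equation}

We now fix $(i,d,u)$ satisfying (\ref{triples}) and find windows in
$J=[u,u+L]$. For $v\in[L,X]$, let $p$ be the first prime such that
$t_p\ge v$. Condition (\ref{admissible}) applied to the preceding prime
gives $t_p\le v+X^{1-\delta}$, and then $p\le2X^{1-\delta}$. Hence
$I_p\subset[v,v+3X^{1-\delta})$. The interval $J$ thus contains disjoint
windows $I_{p_1},\dots,I_{p_\kappa}$, in increasing order, with
\[
\kappa\ge\Bigl\lfloor\frac{L}{4X^{1-\delta}}\Bigr\rfloor\ge n^{\delta/3}.
\]
These windows are not random. Each $p=p_k$ satisfies $t_p\ge L$ and
$4t_p^\epsilon\le t_p^\delta\le p\le t_p$, so (\ref{manytwins}) applies to
$I_p$. Since $\cR\cap I_p\subset\cQ^p$, on $E_n$ we have
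\[
\tau_p\ge\frac{c_0\,p}{2\log^2(2X)}\ge1+\frac p{\log^3n}.
\]
Consequently $E_n\cap B(i,d,J)\subset C_1\cap\cdots\cap C_\kappa$, where
\[
C_k=B(i,d,I_{p_k})\cap\Bigl\{\tau_{p_k}\ge1+\frac{p_k}{\log^3n}\Bigr\}.
\]
The prime $p_k$ does not act before its window, so the events
$C_1,\dots,C_{k-1}$ do not depend upon $a_{p_k}$. Neither does
$\tau_{p_k}$. Conditioning on all the other residues and applying
Proposition \ref{window} proves that
\[
\Prob(C_1\cap\cdots\cap C_k)\le\Bigl(1-\frac1{\log^3n}\Bigr)\,
\Prob(C_1\cap\cdots\cap C_{k-1}).
\]
There are at most $n^4$ triples in (\ref{triples}), so
\begin{equation}
\label{noblock}
\Prob(E_n\cap B_n)\le n^4\exp\Bigl(-\frac{n^{\delta/3}}{\log^3n}\Bigr).
\end{equation}
Together with (\ref{good}) and (\ref{inclusion}), this proves (\ref{rate}).

By the Borel--Cantelli lemma, almost surely $E_n$ holds and $B_n$ fails for
all large $n$. Then $U^ig(1)\in\{0,1\}$ for all large $i$. Suppose that
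$U^ig(1)=0$ for all $i\ge i_0$. Since $U^ig(j)=U^{i+1}g(j)=0$ implies
$U^ig(j+1)=0$, an induction on $j$ shows that $U^{i_0}g$ is identically
zero. Hence $B(i_0,2,[L,2L])$ holds for all large $n$, and so does $B_n$.
This has probability $0$, which finishes the proof. $\Box$

\begin{corollary}
\label{BFTcor}
Let $\cR$ be the Banks--Ford--Tao model, or any random sieve with an
admissible schedule, with $a_2=0$ so that its elements are odd. Almost
surely, every set $\{2<q_1<q_2<\cdots\}$ with odd $q_j$, which differs from
$\cR$ by finitely many elements, is eventually Gilbreath.
\end{corollary}

{\it Proof:} There are countably many choices of $x_0$ and $F$. We apply
Theorem \ref{main} and Proposition \ref{leading} to each of them. $\Box$

\section{Rearranged Primes}
\label{rearranged}

This section constructs a set which is not eventually Gilbreath, and which
cannot be distinguished from the primes by fixed tuples or by largest gaps.
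For a finite non-empty $H\subset\Z$ and a residue class $a$ modulo $r$, we
denote
\[
\pi_\cA(x;H,a,r)=\#\{1\le m\le x~:~m\equiv a\!\!\pmod r~,~m+H\subset\cA\}.
\]
The largest difference between consecutive elements of $\cA\cap[1,x]$ is
written $\Gamma_\cA(x)$.

The precision of the construction depends upon an exponent $0<\theta<1$
such that for all large $x$
\begin{equation}
\label{shortint}
\#\bigl(\cP\cap(x,x+x^\theta]\bigr)\gg\frac{x^\theta}{\log x}.
\end{equation}
Baker, Harman and Pintz \cite{BHP} proved (\ref{shortint}) for
$\theta=0.525$. Under the Riemann hypothesis it holds for all $\theta>1/2$.
We also use two classical upper bounds of sieve theory \cite{HR}. Any
interval $I$ of length $y\ge2$ satisfies, for each fixed $h\ge1$,
\begin{equation}
\label{upper}
\#(\cP\cap I)\ll\frac y{\log y}
\quad\mbox{and}\quad
\#\{p\in I~:~p+h\in\cP\}\ll_h\frac y{\log^2y}.
\end{equation}

\begin{theorem}
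\label{counter}
Let $\theta$ satisfy (\ref{shortint}). There exists a set
$\cA=\{2<q_1<q_2<\cdots\}$ with odd $q_j$, which is not eventually
Gilbreath, such that for all $H$, all $a$ and all odd $r$
\begin{equation}
\label{sametuples}
\pi_\cA(x;H,a,r)=\pi_\cP(x;H,a,r)+O_{H,r}(x^\theta),
\end{equation}
and such that for all large $x$
\begin{equation}
\label{samegaps}
\Gamma_\cA(x)\le\Gamma_\cP(2x)+\log\log x
\quad\mbox{and}\quad
\Gamma_\cP(x)\le\Gamma_\cA(2x)+\log\log x .
\end{equation}
It can be chosen to coincide with $\cP$ up to any given bound.
\end{theorem}

{\it Proof:} The primes are divided into short segments, inside which they
are reordered so that Proposition \ref{periodic} applies infinitely often.

The first bound of (\ref{upper}) shows that the largest gap among $k$
consecutive primes tends to infinity with $k$, uniformly in their position.
Let $x_1$ be a large prime, which exceeds the given bound. Given $x_s$, put
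$y=x_s+x_s^\theta$. Among the pairs of consecutive primes in
$(y,y+y^\theta]$, choose one whose difference is maximum, and let $x_{s+1}$
be its larger member. We define the segments
\[
\Sigma_s=\cP\cap[x_s,x_{s+1})\quad\mbox{with}\quad n_s=\#\Sigma_s .
\]
By (\ref{shortint}), they satisfy
\begin{equation}
\label{segments}
x_s^\theta\le x_{s+1}-x_s\le3x_s^\theta
\quad\mbox{and}\quad
n_s\gg x_s^\theta/\log x_s ,
\end{equation}
and the prime gap which ends at $x_s$ tends to infinity.

The set $\cA$ begins with the primes smaller than $x_1$. Each $\Sigma_s$ is
then replaced by a set $\cA_s$ of $n_s$ odd integers, and a few elements
are inserted. This is done in stages $k=1,2,\dots$ At the beginning of a
stage, the segments of index $s<\sigma$ have been treated, and we are given
an even offset $0\le\Omega\le\log x_\sigma$. Initially $\sigma=1$ and
$\Omega=0$.

{\it Clusters.} At stage $k$ we set $W=1\cdot3\cdot5\cdots(2k+1)$. A
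{\it cluster} is a maximal set of consecutive primes whose gaps are at most
$8W$. It may be a single prime. There exists $K$, which depends upon $W$,
such that all clusters have at most $K$ elements. Let $\omega$ be the
concatenation of all binary words of length $K$, and let $\lambda=K2^K$ be
its length. The second bound of (\ref{upper}) proves that $\Sigma_s$ meets
$O_W(x_s^\theta/\log^2x_s)=o(n_s)$ clusters having more than one element.
We can thus choose $\sigma'>\sigma$ such that for all $s\ge\sigma'$:
\begin{itemize}
\item the prime gap which ends at $x_s$ is larger than $8W$, so that
$\Sigma_s$ is a union of clusters;
\item at most $n_s/(3\lambda)$ of these clusters have more than one
element;
\item $n_s\ge6\lambda$ and $8W\le\log\log x_s$.
\end{itemize}
For $\sigma\le s<\sigma'$ we simply set $\cA_s=\Sigma_s+\Omega$. Let
$q_1,\dots,q_N$ be all the odd elements constructed at this point.

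{\it Target parities.} Let $T>N$ be a large power of $2$. We define a
binary sequence $(e_j)_{j\ge1}$ of period $T$. For $j<N$, $e_j$ is the
parity of the half-gap $g(j)$. The positions $N\le j<T$ are filled with the
beginning of $\omega\omega\omega\cdots$. The last bit $e_T$ is chosen so
that $e_1+\cdots+e_T$ is odd.

If the segments $\sigma',\dots,s$ are treated without insertion, then the
elements of $\cA_s$ have indices $m+1,\dots,m+n_s$, where
$m=N+n_{\sigma'}+\cdots+n_{s-1}$. We claim that if $T$ is large enough
then, for all $s\ge\sigma'$,
\begin{equation}
\label{copies}
e_{m+1}\cdots e_{m+n_s-1}\ \mbox{ contains at least }\
\frac{n_s}{3\lambda}\ \mbox{ disjoint copies of }\omega .
\end{equation}
If $m+n_s\le T$, this word is a factor of $\omega\omega\omega\cdots$. It
contains at least $(n_s-1)/\lambda-2$ copies, which is sufficient because
$n_s\ge6\lambda$. Suppose that $m+n_s>T$. In each period, at most
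$N+\lambda$ positions are outside the complete copies of $\omega$. The
copies included in our word thus cover all its positions except at most
\begin{equation}
\label{uncovered}
(n_s/T+2)(N+\lambda)+2\lambda .
\end{equation}
When $T$ goes to infinity, with $N$ and $\lambda$ fixed, the condition
$m+n_s>T$ forces $s$ and hence $n_s$ to go to infinity. For $T$ large,
(\ref{uncovered}) is therefore at most $n_s/2-1$ for all these $s$, which
proves (\ref{copies}). We fix such a $T$.

{\it Rearrangement.} Choose $\sigma''>\sigma'$ such that
\begin{equation}
\label{late}
\Omega+16T+2W\le\log x_{\sigma''} .
\end{equation}
The segments $\sigma'\le s<\sigma''$ are treated successively. By
(\ref{copies}), each cluster of $\Sigma_s$ having $\ell\ge2$ elements can
be given its own copy of $\omega$. The parities of its $\ell-1$ half-gaps
form a prefix of a word of length $K$. This word occurs in the copy, from
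some position $j$. We give to the elements of the cluster the indices
$j,\dots,j+\ell-1$. Since $\ell\le K$, these are positions of the copy, so
different clusters receive disjoint indices. The remaining indices in
$[m+1,m+n_s]$ are given to the clusters reduced to one prime.

This defines a new order on the clusters of $\Sigma_s$. We translate them
so that they appear in this order, beginning at $x_s+\Omega$, and so that
they are separated by the same sequence of gaps as the clusters of
$\Sigma_s$. The last element is then at $\max\Sigma_s+\Omega$. Going from
left to right, each cluster is finally moved to the right by an even
integer in $[0,4W)$, chosen so that:
\begin{itemize}
\item its total displacement from its original position is a multiple of
$W$;
\item if its first index is $j+1$ then $q_{j+1}-q_j\equiv2e_j\pmod4$.
\end{itemize}
The Chinese remainder theorem gives such an integer, because $W$ is odd.
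This defines $\cA_s$. The last move changes each gap between clusters,
including the gaps between segments, by less than $4W$. These gaps thus
remain larger than $4W$. All half-gaps constructed so far satisfy
$g(j)\equiv e_j\pmod2$.

{\it Insertion.} After $\cA_{\sigma''-1}$ we insert $2T$ elements. The
first $T$ new half-gaps are $g(j)=2-e_j$, and the next $T$ are
$g(j)=3(2-e_j)$. Their parities are equal to $e_j$, and they respectively
belong to $\{1,2\}$ and $\{3,6\}$. Proposition \ref{periodic} proves that
\begin{equation}
\label{failure}
U^ig(1)\ge2\quad\mbox{for some } i\ge T ,
\end{equation}
and this coefficient only depends upon elements already constructed.

The inserted gaps have a total length $\Lambda\le16T$. The next stage
begins at $\sigma''$, with an offset $\Omega'$ equal to the smallest
multiple of $2W$ which is at least $\Omega+\Lambda$. By (\ref{late}),
$\Omega'\le\log x_{\sigma''}$. The gap between the last inserted element
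and $x_{\sigma''}+\Omega'$ differs by less than $4W$ from the prime gap
which ends at $x_{\sigma''}$. This completes stage $k$.

{\it Verification.} The period $T$ tends to infinity with $k$, so
(\ref{failure}) and Proposition \ref{leading} prove that $\cA$ is not
eventually Gilbreath.

The bounds on $\Omega$ and $W$ imply that
\begin{equation}
\label{location}
\cA_s\subset[x_s\,,\,x_{s+1}+2\log x_s].
\end{equation}
Each inserted element increases the offset, so $O(\log x)$ elements are
inserted up to $x$. The gaps which end at them are at most $12$. For each
$s$, the gaps of $\cA$ which end in $\cA_s$ are in bijection with the prime
gaps which end in $\Sigma_s$, and corresponding gaps differ by at most
$\log\log x_s$. With (\ref{segments}) and (\ref{location}), this proves
(\ref{samegaps}).

Fix $H$, $a$ and an odd $r$. From some stage on, $r$ divides $W$ and $4W$
is larger than the diameter of $H$. In a rearranged segment, a translate of
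$H$ is then included in a single cluster, both before and after the
rearrangement, and each cluster is moved by a multiple of $r$. In later
stages, the other segments are translated by an offset which is also a
multiple of $r$. For all large $s$, the sets $\cA_s$ and $\Sigma_s$
therefore contain the same number of translates $m+H$ with
$m\equiv a\pmod r$.

The gap which ends at $\min\cA_s$ is at least half of the prime gap which
ends at $x_s$, and both tend to infinity. Only finitely many translates of
$H$ cross these gaps, and $O_H(\log x)$ translates up to $x$ contain an
inserted element. By (\ref{segments}) and (\ref{location}), the segments
which are only partly counted at $x$, in either set, contribute
$O_H(x^\theta)$. This proves (\ref{sametuples}). $\Box$

Taking $H=\{0\}$ and $r=1$ in (\ref{sametuples}) shows that $\cA$ satisfies
the prime number theorem. If the primes satisfy the Hardy--Littlewood
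conjecture for a tuple, then so does $\cA$, with the same error term up to
$O(x^\theta)$. If they satisfy Cram\'er's bound
$\Gamma_\cP(x)\ll\log^2x$ then so does $\cA$. Under the Riemann hypothesis,
$\theta$ can be chosen arbitrarily close to $1/2$. A proof of Gilbreath's
conjecture must therefore use some property of the primes beyond these
estimates.

Theorem \ref{counter} is limited to fixed tuples and odd moduli. It does
not address hypotheses which are uniform over tuples growing with $x$, or
which control the order of the residues of consecutive primes modulo $4$.

\appendix

\section{Proof of Lemma \protect\ref{twins}}
\label{prooftwins}

Small primes are treated with a deterministic sieve and larger primes with
a martingale, as in the analysis of large gaps in \cite{BFT}. We use two
standard results.

The first is Brun's lower bound, which is a case of the fundamental lemma
of sieve theory \cite{HR}. There exist absolute constants $\beta\ge1$ and
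$c_1>0$ with the following property. Let $w\ge2$ and $y\ge w^\beta$. If one
residue class modulo $2$, and two residue classes modulo each odd prime
$p\le w$, are removed from $y$ consecutive integers, then at least
$c_1y/\log^2w$ integers remain.

The second is Freedman's inequality \cite{Freedman}. If a martingale
$M_0,\dots,M_l$ has increments bounded in absolute value by $b$, and if the
sum of their conditional variances is at most $v$, then for all $\eta>0$
\begin{equation}
\label{freedman}
\Prob(M_l\le M_0-\eta)\le\exp\Bigl(-\frac{\eta^2}{2(v+b\eta)}\Bigr).
\end{equation}

Let $y=\lfloor x^\epsilon\rfloor-2$ and $w=y^{1/\beta}$. For $z\ge2$, let
$N_z$ be the number of $m\in[x,x+y)$ such that neither $m$ nor $m+2$ is
congruent to $a_p$ modulo $p$, for any $p\le z$. If $x$ is large then
$x\ge t_2$, and (\ref{admissible}) implies that all primes with $t_p\le2x$
satisfy $p\le x$. The number of twin pairs in the lemma is thus at least
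$N_x$.

We condition on $(a_p)_{p\le w}$. Whatever these residues are, Brun's bound
gives
\begin{equation}
\label{brun}
N_w\ge\frac{c_1\,y}{\log^2x}.
\end{equation}
For $w\le z\le x$, define
\[
V_z=\prod_{w<p\le z}\Bigl(1-\frac2p\Bigr)
\quad\mbox{and}\quad M_z=\frac{N_z}{V_z}.
\]
Since $\log w\gg\log x$, Mertens' theorem gives $\sum_{w<p\le x}1/p=O(1)$
and $V_z\ge c_2>0$, with constants which only depend upon $\epsilon$.

For a prime $w<p\le x$, let $N'\le y$ be the count just before sieving by
$p$, and let $D_p=N'-N_p$. Two residue classes are removed, so
$0\le D_p\le2(y/p+1)$. Each remaining integer is removed with probability
$2/p$, so the conditional expectation of $D_p$ is $2N'/p$. The increment of
$M$ at $p$ is
\[
\frac{2N'/p-D_p}{V_p},
\]
and $M$ is thus a martingale. Its increments are bounded by $b\ll y/w$, and
the sum of their conditional variances is at most
\[
v=\frac1{c_2^2}\sum_{w<p\le x}2\Bigl(\frac yp+1\Bigr)\frac{2y}p
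\ll\frac{y^2}w+y\ll\frac{y^2}w .
\]
We apply (\ref{freedman}) with $\eta=c_1y/(2\log^2x)$. Together with
(\ref{brun}), it proves that $M_x\ge\eta$, and hence $N_x\ge c_2\eta$,
outside an event of probability at most $\exp(-c_3\,w/\log^4x)$, with
$c_3>0$. Since $w\gg x^{\epsilon/\beta}$, this proves the lemma for $c_0$
small enough. $\Box$

\end{document}
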